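\documentclass[twocolumn, 10pt]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsfonts,bm,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\expect}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sON}{\mathsf{ON}}
\newcommand{\sOFF}{\mathsf{OFF}}
\newcommand{\RR}{\mathsf{RR}}
\newcommand{\QRR}{\mathsf{QRR}}
\newcommand{\RandRR}{\mathsf{RandRR}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lint}{\Lambda_{\text{int}}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bbeta}{\bm{\eta}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\blambda}{\bm{\lambda}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bd}{\bm{d}}
\newcommand{\be}{\bm{e}}
\newcommand{\bg}{\bm{g}}
\newcommand{\br}{\bm{r}}
\newcommand{\bz}{\bm{z}}
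\newcommand{\bD}{\bm{D}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bX}{\bm{X}}

\begin{document}

\title{A One-Slot Drift Proof for Wireless Scheduling without Channel
Measurement: Stability and Capacity Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit a wireless downlink with two features: (1) each channel is a
positively correlated $\sON/\sOFF$ Markov chain, (2) the base station
learns about a channel only from the ACK/NACK feedback of its own
transmissions. Li and Neely bounded the capacity region of this network
from inside and outside, and proved that a queue-dependent round robin
policy is strongly stable throughout the interior of the inner bound.
Their stability proof uses Lyapunov drift over frames of random length.
We prove the same theorem, for the same policy and region, by a drift
calculation over a single slot. The idea is to subtract from the backlog
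the net service still expected in the current round, which is a bounded
vector with an explicit formula. The proof needs no renewal theory, no
second moments of frame lengths, no comparison policy, and no passage
from frame boundaries to all slots. The same calculation gives the inner
bound, and a counting argument replaces stochastic coupling in the outer
bound.
\end{abstract}

\section{Introduction} \label{sec:intro}

\IEEEPARstart{W}{hen} a base station cannot afford to probe its channels,
it can still learn about them by transmitting. Each ACK or NACK discloses
one channel state, and if channels have memory, that state helps to
predict later ones. A scheduling decision then determines both who is
served and what is learned, which makes the exact capacity region hard to
compute.

Specifically, consider $N$ users with Markov $\sON/\sOFF$ channels, at
most one of whom is served per slot. Li and Neely~\cite{LN10} prove three
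theorems about this network. The first gives a region $\Lint$ achieved by
random mixtures of round robin policies. The second gives an outer bound.
The third, which we regard as the main theorem, states that a
queue-dependent round robin policy $\QRR$ strongly stabilizes every
arrival rate vector interior to $\Lint$.

The proof of the main theorem in~\cite{LN10} treats a whole round as one
step. It finds the distribution of the time spent on each channel,
constructs a randomized comparison policy by solving a linear system, and
evaluates that policy through a renewal reward process. It then bounds the
second moment of the round length by stochastic domination, computes the
drift over a round, and transfers the resulting bound from round
boundaries to the slots in between.

The first contribution of this paper is a proof that needs none of these
steps. We write down a bounded vector $\bz(t)$, the net service still
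expected in the current round, and check that it obeys a one-slot balance
equation. The usual quadratic drift, applied to the backlog minus
$\bz(t)$, then has just one extra term that grows with the backlog. This
term appears only when a round starts, and the rule that defines $\QRR$
gives it the right sign. The complete proof consists of
Lemmas~\ref{lem:feasible}--\ref{lem:drift} and the paragraph following
Theorem~\ref{thm:main}. It bounds the average backlog over every
deterministic horizon.

We also give short proofs of the two capacity bounds, neither of which is
needed for the main theorem. Our three theorems are numbered as
in~\cite{LN10}, and no result of that paper is assumed.

Several ingredients are due to others. The model, the policies, and the
regions come from~\cite{LN10}. So do the argument for
Lemma~\ref{lem:feasible} and the two-level estimate of the information
state in the outer bound, where~\cite{LN10} builds on~\cite{ZKL08}.
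Quadratic drift for scheduling goes back to~\cite{TE92}, and
condition~\eqref{eq:sign} below has the form of Blackwell's
approachability condition~\cite{Bla56}. Correcting a Lyapunov function by
a conditional expectation of future increments is the perturbed Lyapunov
function method, which Buche and Kushner~\cite{BK04} apply to time-varying
channels. The closest technique that we know is that of Grosof, Hong, and
Harchol-Balter~\cite{GHH24}, who shift a queue length by ``relative
arrivals'' and ``relative completions'' before squaring it; they trace the
shift to Falin and Falin. There the rates are modulated by exogenous
chains. Here the service process depends on the queues, so we stop the
forecast at the end of the round and control the jump that this creates.
The earlier analyses of these round robin policies that we
know~\cite{LN10,LN10b} both use the frame method of~\cite{Nee09}. For
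related models, see~\cite{MSS10} on delayed feedback and~\cite{OES12} on
an average constraint on the number of transmissions.

Section~\ref{sec:model} fixes the model. Section~\ref{sec:rr} describes a
round and proves the balance equation and the drift bound. These are
applied to the inner bound in Section~\ref{sec:bounds}, which also treats
the outer bound, and to $\QRR$ in Section~\ref{sec:qrr}.

\section{Network Model} \label{sec:model}

Slots are indexed by $t\in\{0,1,2,\ldots\}$. The state $s_n(t)$ of channel
$n\in\{1,\ldots,N\}$ is $1$ ($\sON$) or $0$ ($\sOFF$). The channels are
independent stationary Markov chains with known transition probabilities
$\sP_{n,ij}$, where $\sP_{n,10}>0$ and
$x_n\triangleq\sP_{n,01}+\sP_{n,10}<1$. The stationary $\sON$ probability
is $\pi_n\triangleq\sP_{n,01}/x_n$, and induction on $k$ gives the
$k$-step transition probabilities
\begin{equation} \label{eq:kstep}
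\sP^{(k)}_{n,i1}=\pi_n+(i-\pi_n)(1-x_n)^k,\quad i\in\{0,1\}.
\end{equation}

In slot $t$, user $n$ has $a_n(t)\in\{0,1,\ldots,A_{\max}\}$ new packets.
The vectors $\ba(t)$ are i.i.d.\ with mean $\blambda$ and are independent
of the channels. The base station uses at most one channel per slot, for
either a \emph{data} or a \emph{dummy} packet, and learns the state of
that channel when the slot ends. Let $\mu_n(t)=1$ if a data packet is sent
on channel $n$ and $s_n(t)=1$, and let $\mu_n(t)=0$
otherwise.\footnote{Service is counted as in the analysis of~\cite{LN10}.
A dummy packet gives no service. A data transmission from an empty queue
carries filler and is acknowledged as usual.} The backlogs start from
$\bU(0)=\bm{0}$ and obey
\begin{equation} \label{eq:queue}
U_n(t+1)=\max[U_n(t)-\mu_n(t),0]+a_n(t).
\end{equation}
With $\norm{\bU}_1=\sum_n U_n$, \emph{strong stability} means
\[
\limsup_{t\to\infty}\frac1t\sum_{\tau=0}^{t-1}
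\expect{\norm{\bU(\tau)}_1}<\infty.
\]

Let $\cH(t)$ be the history of arrivals, decisions, and feedback before
slot $t$. The decisions in slot $t$ depend on $\cH(t)$ and on fresh
independent randomness. Given $\cH(t)$, with or without these decisions,
channel $n$ is $\sON$ in slot $t$ with probability
\begin{equation} \label{eq:omega}
\omega_n(t)=
\begin{cases}
\sP^{(k)}_{n,i1} & \text{if last used at $t-k$, in state $i$,}\\
\pi_n & \text{if not yet used.}
\end{cases}
\end{equation}
Indeed, once the arrivals and the randomness of the policy are fixed, a
history only prescribes the states of certain channels in certain slots.
Independence and the Markov property then give~\eqref{eq:omega}. We call
$\omega_n(t)$ the \emph{information state}.

We write $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ for the Euclidean inner
product and norm, $\be_n$ for the $n$th unit vector, and $\bm{1}$ for the
all-ones vector. Vector inequalities hold entrywise.

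\section{Round Robin Policies} \label{sec:rr}

\subsection{The Policy}

Let $\Phi=\{0,1\}^N\setminus\{\bm{0}\}$. For $\bphi\in\Phi$, the channels
with $\phi_n=1$ are called \emph{active}, and $M(\bphi)$ is their number.

\underline{\bf One Round of $\RR(\bphi)$~\cite{LN10}}:
\begin{enumerate}
\item Visit each active channel once, least recently used first. Channels
that have never been used precede all others.
\item If the visit to channel $n$ opens in slot $t$, send data with
probability $\sP^{(M(\bphi))}_{n,01}/\omega_n(t)$, reading $0/0$ as $0$.
Otherwise send a dummy packet. \label{step:open}
\item After a slot with $\mu_n=1$, send data on channel $n$ again. The
first slot with $\mu_n=0$ ends the visit.
\end{enumerate}

A \emph{round-based policy} runs such rounds back to back from time $0$,
choosing $\bphi$ at the start of each round by any rule. All statements in
this section apply to every round-based policy. The first one shows that
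the ratio in Step~\ref{step:open} is a probability.

\begin{lem} \label{lem:feasible}
If a visit to channel $n$ in a round of $\RR(\bphi)$ opens in slot $t$,
then $\omega_n(t)\geq\sP^{(M(\bphi))}_{n,01}$.
\end{lem}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:feasible}]
Deferred to Appendix~\ref{pf:feasible}.
\end{IEEEproof}

\subsection{A One-Slot Balance Equation}

For each $\bphi\in\Phi$ define the constants
\begin{equation} \label{eq:eta}
\begin{gathered}
r_n^{\bphi}\triangleq\phi_n\frac{\sP^{(M(\bphi))}_{n,01}}{\sP_{n,10}},
\qquad
T^{\bphi}\triangleq M(\bphi)+\sum_{n=1}^N r_n^{\bphi},\\
\bbeta^{\bphi}\triangleq\br^{\bphi}/T^{\bphi}.
\end{gathered}
\end{equation}
For active $n$, the number $1+r_n^{\bphi}$ is written
$\mathbb{E}[L_{1n}^{\bphi}]$ in~\cite{LN10}, so $\bbeta^{\bphi}$ is the
vector of the same name there.

Call a channel \emph{pending} if it is active in the round in progress and
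its visit has not ended. For a pending channel $n$, put
$\theta_n=\sP^{(M(\bphi))}_{n,01}$ if it has not yet been used in this
round, and $\theta_n=\sP_{n,11}$ otherwise. By Step~\ref{step:open}
and~\eqref{eq:omega}, when channel $n$ is next used, $\mu_n=1$ has
conditional probability $\theta_n$.

Fix a target rate vector $\bnu\in\mathbb{R}^N$, to be chosen later, and
let
\begin{equation} \label{eq:g}
\bg_n(\theta)\triangleq\frac{\theta}{\sP_{n,10}}(\be_n-\bnu)-\bnu.
\end{equation}
To motivate this formula, charge $\bnu$ for every slot. A pending visit has
on average $\theta_n/\sP_{n,10}$ successful slots left, each worth
$\be_n-\bnu$, and one final slot worth $-\bnu$. Define
\begin{align*}
\bz(t)&\triangleq\sum_{n\text{ pending}}\bg_n(\theta_n),
\text{ taken at the end of slot $t-1$,}\\
\bd(t)&\triangleq
\begin{cases}
T^{\bphi}(\bbeta^{\bphi}-\bnu) & \text{if a round $\RR(\bphi)$ starts at $t$,}\\
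\bm{0} & \text{if no round starts at $t$.}
\end{cases}
\end{align*}
Thus $\bz(t)=\bm{0}$ whenever a round starts at $t$, including $t=0$. The
vector $\bz(t)$ is determined by $\cH(t)$. It ranges over a fixed finite
set, so it is bounded however long a round may last.

\begin{lem}[Balance Equation] \label{lem:balance}
In every slot $t$,
\begin{equation} \label{eq:balance}
\expect{\bmu(t)+\bz(t+1)-\bz(t)-\bd(t)\mid\cH(t)}=\bnu.
\end{equation}
\end{lem}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:balance}]
Condition on $\cH(t)$ and on the vector $\bphi$ in force in slot $t$. Just
before the transmission, the sum of $\bg_n(\theta_n)$ over pending channels
equals $\bz(t)+\bd(t)$. This is the definition of $\bz(t)$ if no round
starts at $t$. If one does, then $\bz(t)=\bm{0}$ and the sum is
$\br^{\bphi}-T^{\bphi}\bnu=\bd(t)$ by~\eqref{eq:eta} and~\eqref{eq:g}.

The transmission changes only the term of the channel $n$ in use. With
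probability $\theta_n$, we have $\bmu(t)=\be_n$ and the term becomes
$\bg_n(\sP_{n,11})$. Otherwise $\bmu(t)=\bm{0}$ and the term disappears.
The conditional mean is therefore
\[
\theta_n\big(\be_n+\bg_n(\sP_{n,11})\big)-\bg_n(\theta_n)
\stackrel{(a)}{=}
\theta_n\frac{\be_n-\bnu}{\sP_{n,10}}-\bg_n(\theta_n)=\bnu,
\]
where (a) uses $\sP_{n,10}+\sP_{n,11}=1$.
\end{IEEEproof}

\subsection{Drift of the Corrected Backlog}

The next lemma reduces stability to an inequality that has to be checked
only in slots where a round starts.

\begin{lem} \label{lem:drift}
Suppose that $\bnu\geq\blambda+\delta\bm{1}$ for some $\delta>0$, and that
\begin{equation} \label{eq:sign}
\expect{\ip{\bU(t)}{\bd(t)}\mid\cH(t)}\geq0\quad\text{for all $t$.}
\end{equation}
Then there is a finite constant $B$ such that
\begin{equation} \label{eq:avg}
\frac1t\sum_{\tau=0}^{t-1}\expect{\norm{\bU(\tau)}_1}\leq\frac{B}{\delta}
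\quad\text{for all $t\geq1$.}
\end{equation}
\end{lem}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:drift}]
Let $\bX(t)=\bU(t)-\bz(t)$, $\bD(t)=\bX(t+1)-\bX(t)$, and
$V(t)=\frac12\norm{\bX(t)}^2$. Since $\bz(t)$ and the increments of
$\bU(t)$ are bounded, there is a constant $B$ with
$\frac12\norm{\bD(t)}^2-\ip{\bz(t)}{\bD(t)}\leq B$ for all $t$. Expanding
the square gives
\begin{align*}
&V(t+1)-V(t)\leq B+\ip{\bU(t)}{\bD(t)}\\
&\qquad\stackrel{(a)}{=}
B+\ip{\bU(t)}{\ba(t)-\bmu(t)-\bz(t+1)+\bz(t)},
\end{align*}
where (a) holds because, by~\eqref{eq:queue}, each $n$ has either
$U_n(t)=0$ or $U_n(t+1)-U_n(t)=a_n(t)-\mu_n(t)$.
By~\eqref{eq:balance} and~\eqref{eq:sign},
\begin{align*}
\expect{V(t+1)-V(t)\mid\cH(t)}
&\leq B+\ip{\bU(t)}{\blambda-\bnu}\\
&\leq B-\delta\norm{\bU(t)}_1.
\end{align*}
All terms are integrable because $U_n(t)\leq A_{\max}t$. Take expectations
and sum over the first $t$ slots. Since $V(0)=0\leq V(t)$, we
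obtain~\eqref{eq:avg}.
\end{IEEEproof}

\section{Inner and Outer Capacity Bounds} \label{sec:bounds}

\subsection{The Inner Bound}

The inner region of~\cite{LN10} is
\[
\Lint\triangleq\Big\{\blambda\geq\bm{0} \;\Big|\;
\blambda\leq\sum_{\bphi\in\Phi}\beta_{\bphi}\bbeta^{\bphi}
\text{ for some $\{\beta_{\bphi}\}$}\Big\},
\]
where $\{\beta_{\bphi}\}$ ranges over probability distributions on $\Phi$.
A $\RandRR$ policy is a round-based policy that draws each $\bphi$
independently from a fixed distribution $\{\alpha_{\bphi}\}$.

\begin{thm}[Inner Bound] \label{thm:inner}
For every $\blambda\in\Lint$, there is a $\RandRR$ policy under which
$\frac1t\sum_{\tau<t}\bmu(\tau)$ converges, almost surely and in mean, to a
constant vector $\bnu\geq\blambda$. If $\blambda$ is interior to $\Lint$,
the policy can be chosen so that the network is also strongly stable.
\end{thm}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:inner}]
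Deferred to Appendix~\ref{pf:inner}.
\end{IEEEproof}

\subsection{The Outer Bound}

Now consider an arbitrary policy, not necessarily round-based, and let
$\overline{\bmu}(t)\triangleq\frac1t\sum_{\tau<t}\expect{\bmu(\tau)}$. We
say the policy \emph{supports} $\blambda$ if some limit point of
$\overline{\bmu}(t)$ is at least $\blambda$. This includes almost sure
throughput at least $\blambda$, by Fatou's lemma. It also includes strong
stability: \eqref{eq:queue} gives
$\blambda\leq\overline{\bmu}(t)+\expect{\bU(t)}/t$, and strong stability
keeps $\expect{\bU(t)}$ bounded along a subsequence. Define
\[
c_{n,\infty}\triangleq\frac{\pi_n}{\sP_{n,10}+\pi_n}
=\frac{\sP_{n,01}}{x_n\sP_{n,10}+\sP_{n,01}}.
\]

\begin{thm}[Outer Bound] \label{thm:outer}
If some policy supports $\blambda$, then
\[
\lambda_n\leq\pi_n\ \text{ for all $n$,}\qquad
\sum_{n=1}^N\lambda_n\leq\max_{1\leq n\leq N}c_{n,\infty}.
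\]
The same inequalities hold for $\overline{\bmu}(t)$, under every policy and
for every $t\geq1$.
\end{thm}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:outer}]
Deferred to Appendix~\ref{pf:outer}.
\end{IEEEproof}

\subsection{How Close Are the Bounds?}

The geometric closeness found in~\cite{LN10} can be read off from these
formulas. Let all channels have the same transition probabilities, and drop
the index $n$. If $M(\bphi)=M$, then $\bbeta^{\bphi}=(c_M/M)\bphi$, where
by~\eqref{eq:kstep}
\[
c_M\triangleq\frac{\sP^{(M)}_{01}}{\sP_{10}+\sP^{(M)}_{01}}
\geq c_\infty\big(1-(1-x)^M\big).
\]
Hence, in any direction that is a positive combination of such vectors
$\bphi$, the two bounds differ in sum throughput by at most
$c_\infty(1-x)^M$.

\section{Stability of the Queue-dependent Round Robin Policy}
\label{sec:qrr}

\underline{\bf Queue-dependent Round Robin ($\QRR$)~\cite{LN10}}:
\begin{enumerate}
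\item When a round is due to start in slot $t$, choose any $\bphi\in\Phi$
that maximizes $f(\bU(t),\bphi)$, where
\begin{align*}
f(\bU,\bphi)&\triangleq\sum_{n:\phi_n=1}
\Big[U_nr_n^{\bphi}-(1+r_n^{\bphi})\ip{\bU}{\blambda}\Big]\\
&=T^{\bphi}\ip{\bU}{\bbeta^{\bphi}-\blambda}.
\end{align*}
\item Run one round of $\RR(\bphi)$ and repeat.
\end{enumerate}

The objective $f$ is exactly the inner product in~\eqref{eq:sign} with
$\blambda$ in place of $\bnu$. It remains to see that the maximizer leaves
room to raise $\blambda$ slightly.

\begin{thm}[Main Theorem] \label{thm:main}
If $\blambda$ is interior to $\Lint$, then under $\QRR$ the
bound~\eqref{eq:avg} holds for some $\delta>0$ and $B<\infty$. In
particular, the network is strongly stable.
\end{thm}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Choose $\epsilon>0$ and a distribution $\{\beta_{\bphi}\}$ with
$\blambda+\epsilon\bm{1}\leq\sum_{\bphi}\beta_{\bphi}\bbeta^{\bphi}$. Put
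\[
\delta=\epsilon\big/\max_{\bphi\in\Phi}T^{\bphi},\qquad
\bnu=\blambda+\delta\bm{1}.
\]
Suppose $\QRR$ starts a round of $\RR(\bphi)$ in slot $t$, and write
$\bU=\bU(t)$. Since $\bU\geq\bm{0}$, averaging over $\{\beta_{\bphi}\}$
shows that some $\bpsi\in\Phi$ has
$\ip{\bU}{\bbeta^{\bpsi}-\blambda}\geq\epsilon\norm{\bU}_1$. As
$T^{\bpsi}\geq1$, we get
$f(\bU,\bphi)\geq f(\bU,\bpsi)\geq\epsilon\norm{\bU}_1$. Therefore
\[
\ip{\bU}{\bd(t)}=f(\bU,\bphi)-\delta\,T^{\bphi}\norm{\bU}_1\geq0.
\]
In all other slots $\bd(t)=\bm{0}$. Thus~\eqref{eq:sign} holds, and
Lemma~\ref{lem:drift} applies.
\end{IEEEproof}

\section{Conclusion}

A round can be arbitrarily long, but the net service expected from the rest
of it is bounded. Subtracting this forecast from the backlog turns the
stability of $\QRR$ into a one-slot drift calculation. Charging the margin
$\delta$ inside the forecast spreads the gain of a round over all of its
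slots, so no random time enters the summation.

The channel model enters Lemma~\ref{lem:drift} only through a bounded
solution of~\eqref{eq:balance}, and the selection rule enters only
through~\eqref{eq:sign}. For example, the rule of~\cite{LN10b} that
maximizes $\ip{\bU(t)}{\bbeta^{\bphi}}$ satisfies~\eqref{eq:sign} with
$\bnu=\blambda+\epsilon\bm{1}$. It would be interesting to find equally
explicit forecasts for rounds without dummy packets, since these could
lead to a larger inner bound.

\appendices

\section{} \label{pf:feasible}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:feasible}]
Write $M=M(\bphi)$. If channel $n$ has never been used, then
$\omega_n(t)=\pi_n\geq\sP^{(M)}_{n,01}$ by~\eqref{eq:kstep}. Otherwise, let
$t-k$ be the slot of its last use. Each of the other $M-1$ active channels
has been used since then: those ahead of $n$ in the order were visited in
this round, and those behind $n$ are there because they were used more
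recently. Hence $k\geq M$, and~\eqref{eq:kstep} and~\eqref{eq:omega} give
\[
\omega_n(t)\geq\pi_n\big(1-(1-x_n)^k\big)\geq\sP^{(M)}_{n,01}.
\]
\end{IEEEproof}

\section{} \label{pf:inner}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:inner}]
Choose $\bnu=\sum_{\bphi}\beta_{\bphi}\bbeta^{\bphi}\geq\blambda$, and let
$\alpha_{\bphi}=\kappa\beta_{\bphi}/T^{\bphi}$, where $\kappa$ makes these
numbers sum to $1$. When a round starts in slot $t$,
\[
\expect{\bd(t)\mid\cH(t)}
=\kappa\sum_{\bphi\in\Phi}\beta_{\bphi}(\bbeta^{\bphi}-\bnu)=\bm{0},
\]
and in other slots $\bd(t)=\bm{0}$. By Lemma~\ref{lem:balance},
\[
\sum_{\tau=0}^{t-1}\bmu(\tau)-t\bnu+\bz(t)
\]
is a martingale with bounded increments. Such a martingale is $o(t)$ almost
surely, by the strong law for bounded martingale differences. Since
$\bz(t)$ is bounded, $\frac1t\sum_{\tau<t}\bmu(\tau)\to\bnu$ almost surely,
and in mean by bounded convergence. If $\blambda$ is interior to $\Lint$,
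we can choose $\bnu\geq\blambda+\delta\bm{1}$ with $\delta>0$.
Then~\eqref{eq:sign} holds with equality, and Lemma~\ref{lem:drift} gives
strong stability.
\end{IEEEproof}

\section{} \label{pf:outer}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:outer}]
Fix $t\geq1$. Call a use of channel $n$ \emph{favored} if the preceding use
of that channel found it $\sON$. Over the first $t$ slots, let $K_n$,
$F_n$, and $S_n$ be the expected numbers of uses of channel $n$, of favored
uses, and of uses that find it $\sON$. Matching each favored use to the
preceding use gives $F_n\leq S_n$. By stationarity,
$t\,\overline{\mu}_n(t)\leq S_n\leq t\pi_n$, which is the first inequality
for $\overline{\bmu}(t)$.

By~\eqref{eq:kstep} and~\eqref{eq:omega}, the conditional probability of
$\sON$ is at most $\sP_{n,11}$ at a favored use and at most $\pi_n$ at any
other use. Since $\sP_{n,11}\geq\pi_n$, summing over slots gives
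\begin{align*}
S_n&\leq\pi_nK_n+(\sP_{n,11}-\pi_n)F_n\\
&\leq\pi_nK_n+(\sP_{n,11}-\pi_n)S_n.
\end{align*}
Rearranging yields $S_n\leq c_{n,\infty}K_n$. As $\sum_nK_n\leq t$, we get
$\sum_n\overline{\mu}_n(t)\leq\max_nc_{n,\infty}$. Both inequalities pass
to limit points of $\overline{\bmu}(t)$, and hence to every supported
$\blambda$.
\end{IEEEproof}

\end{document}
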